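# A short classification of the twists of the small quantum Borel algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negron proved that, up to gauge equivalence, every Drinfeld twist of the small quantum Borel algebra is obtained from an alternating form by the action of a unipotent group. We give a short proof which computes no Hopf algebra cohomology. A one-dimensional representation of a filtered algebra gives a canonical gauge transformation in Lusztig's divided power algebra. Its image under the quantum Frobenius map is the required element of the unipotent group. The proof also shows that the alternating form and the group element are unique.

## 1. The theorem

Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_i$ and Cartan matrix $(a_{ij})$. Put $d_i=(\alpha_i,\alpha_i)/2$, normalised to be $1$ for short roots. Let $\mathfrak n$ be the positive nilpotent subalgebra, with Chevalley generators $e_i$, and let $N$ be the corresponding unipotent group.

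Let $q$ be a root of unity of odd order $l$. As in [N], we assume:

- $l\ge5$;
- $l\neq5$ in types $B,C,F$;
- $3\nmid l$ and $l\neq7$ in type $G_2$.

Let $u=u_q(\mathfrak b)$ be the small quantum Borel algebra, $G=\langle K_i\rangle\cong(\mathbb Z/l)^{\operatorname{rk}\mathfrak g}$ its group of grouplikes, and $\Lambda=G^\vee$ the character group.

A *twist* of $u$ is a unit $J\in u\otimes u$ such that
$$(\Delta\otimes \mathrm{id})(J)(J\otimes1)=(\mathrm{id}\otimes\Delta)(J)(1\otimes J),\qquad(\varepsilon\otimes \mathrm{id})(J)=(\mathrm{id}\otimes\varepsilon)(J)=1 .$$
Write $v\cdot J=\Delta(v)J(v\otimes v)^{-1}$. Twists $J,J'$ are *gauge equivalent* if $J'=z\cdot J$ for some $z\in u^\times$, and $\mathrm{Tw}(u)$ is the set of classes.

Let $\mathrm{Alt}(\Lambda)$ be the group of alternating bicharacters of $\Lambda$. Each $B\in\mathrm{Alt}(\Lambda)$ is a function on $\Lambda\times\Lambda$, hence an element of $\mathbb C[G]\otimes\mathbb C[G]$, and it is a twist. The group $N$ acts on $\mathrm{Tw}(u)$; we reconstruct this action in §2.3.

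**Theorem.** *The map*
$$N\times\mathrm{Alt}(\Lambda)\longrightarrow\mathrm{Tw}(u),\qquad(n,B)\longmapsto n\cdot[B],$$
*is a bijection. In particular, $\mathrm{Tw}(u)=N\cdot\mathrm{Alt}(\Lambda)$.*

### Previous work

The equality $\mathrm{Tw}(u)=N\cdot\mathrm{Alt}(\Lambda)$ is Theorem A of Negron [N], whose proof is the only one I know of. The action goes back to Arkhipov and Gaitsgory [AG].

Negron finds presentations of the $B$-twisted duals of both the big and the small quantum Borel algebra, and computes $H^1$ and $H^2$ of both from minimal resolutions. For the small algebra he obtains $H^2\cong\mathfrak n$, extending a computation of Ginzburg and Kumar. He then realises one obstruction class for each positive root by iterated group commutators, and removes the terms of a twist degree by degree.

A related literature treats cleft objects. Masuoka [M] classifies them for Hopf algebras defined by Serre relations. Günther [G] relates the cleft objects of a Hopf algebra to those of a quotient, and this method underlies the lifting results of [AGI].

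### What is new

Our proof has two steps.

1. A twist $J$ with degree-zero part $B$ equals $v\cdot B$ for a unique $v=1+\cdots$ in the completed divided power algebra. This $v$ is a character of a filtered algebra (§3).
2. Applying the Frobenius map $\pi$ to one tensor factor of $J=v\cdot B$ shows that $\pi(v)\in N$ and $[J]=\pi(v)\cdot[B]$ (§4).

The second step takes a few lines. It replaces the minimal presentation of $u^*$, the computation $H^2\cong\mathfrak n$, the commutator construction and the elimination procedure of [N]. The first step needs no resolutions or obstruction theory. The background facts, stated in §2, are classical and are also used in [N]; no result of [N] is assumed. The freeness of the action is not stated in [N].

Several ideas are borrowed. The existence statement in Step 1 is proved cohomologically in [N, Prop. 6.3]. Our proof of it uses the familiar principle that a Hopf–Galois object with a character is trivial (see [B]). Testing a weight on its own degree, as in (7) below, is taken from [N, §9.2]. Passing to a larger Hopf algebra is in the spirit of both [G] and [N].

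## 2. Background

Let $U=U^+\rtimes G$ be Lusztig's divided power Borel algebra, with $K_i^l=1$. It is generated by $G$ and the $E_i^{(n)}$, and $u$ is the Hopf subalgebra generated by $G$ and the $E_i$.

The Hopf algebra $U$ is graded by the nonnegative part of the root lattice. Its components $U_\gamma$ are finite-dimensional, and $U_0=\mathbb C[G]$. Put $\hat U=\prod_\gamma U_\gamma$, and complete tensor products and $U(\mathfrak n)$ in the same way. A subscript $0$ denotes the degree-zero part of an element.

For $\gamma=\sum n_i\alpha_i$, put $K_\gamma=\prod K_i^{n_i}$ and define $\chi_\gamma\in\Lambda$ by $\chi_\gamma(K_\beta)=q^{(\gamma,\beta)}$. Then $ghg^{-1}=\chi_\gamma(g)h$ for $g\in G$ and $h\in U_\gamma$. For $h\in U^+_\gamma$ with $\gamma\ne0$,
$$\Delta(h)=h\otimes1+K_\gamma\otimes h+(\text{terms with both factors of nonzero degree}).\tag{1}$$
More explicitly [L2, 3.1.5],
$$\Delta(E_i^{(l)})=E_i^{(l)}\otimes1+1\otimes E_i^{(l)}+M_i,\qquad M_i=\sum_{0<k<l}q^{d_ik(l-k)}E_i^{(l-k)}K_i^k\otimes E_i^{(k)}.\tag{2}$$
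The three summands commute, and $M_i$ is a nilpotent element of $u\otimes u$.

### 2.1. Twists of $\mathbb C[G]$

A twist of $\mathbb C[G]$ is a normalised $2$-cocycle $c:\Lambda\times\Lambda\to\mathbb C^\times$. By Schur's theorem, gauge classes correspond bijectively to alternating bicharacters, through $c\mapsto c(a,b)/c(b,a)$. This map sends $B\in\mathrm{Alt}(\Lambda)$ to $B^2$. Since $|\Lambda|$ is odd, we obtain:

**Fact 1.** *Every twist of $\mathbb C[G]$ is gauge equivalent to exactly one $B\in\mathrm{Alt}(\Lambda)$.*

### 2.2. The quantum Frobenius map

**Fact 2** (Lusztig). *There is a graded Hopf algebra map $\pi:U\to U(\mathfrak n)$, where $\deg e_i=l\alpha_i$, with $\pi|_u=\varepsilon$ and $\pi(E_i^{(l)})=e_i$. Put $\delta=(\mathrm{id}\otimes\pi)\Delta$. Then*
$$u=\{h\in\hat U:\ \delta(h)=h\otimes1\}.$$

This follows from [L2, Thms. 35.1.7, 35.1.8, 35.4.2]. Those theorems give the algebra map $\pi$, an algebra map $\iota:U(\mathfrak n)\to U$ with $\iota(e_i)=E_i^{(l)}$, and a linear isomorphism
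$$U(\mathfrak n)\otimes u\to U,\qquad a\otimes z\mapsto\iota(a)z.$$
By (2), $\pi$ respects coproducts and $\delta(\iota(a)z)=\sum\iota(a_{(1)})z\otimes a_{(2)}$. So the coinvariants in $U$ are $u$. The statement for $\hat U$ follows degree by degree.

### 2.3. The action of $N$

Identify $N$ with $\exp(\mathfrak n)$ in the completion of $U(\mathfrak n)$. This is the set of all grouplike elements, because the logarithm of a grouplike element is primitive. The group $N$ is generated by the $\exp(\lambda e_i)$, $\lambda\in\mathbb C$, because the $e_i$ generate $\mathfrak n$.

Let $W\subset\hat U^\times$ be the group generated by the $\exp(\lambda E_i^{(l)})$. Then $\pi(W)=N$. By (2), $\delta(E_i^{(l)})=E_i^{(l)}\otimes1+1\otimes e_i$, so
$$\delta(w)=w\otimes\pi(w)\qquad(w\in W).\tag{3}$$
By (3) and Fact 2, $W$ normalises $u$, and the kernel of $\pi:W\to N$ lies in $u^\times$.

For $w=\exp(\lambda E_i^{(l)})$ and a twist $J$ of $u$, formula (2) gives
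$$w\cdot J=\exp(\lambda M_i)\,(w\otimes w)J(w\otimes w)^{-1}\in u\otimes u.$$
Hence $W$ acts on the twists of $u$. It preserves gauge equivalence because it normalises $u$, and the resulting action on $\mathrm{Tw}(u)$ factors through $N$:
$$\pi(w)\cdot[J]=[w\cdot J].$$
This is the action of [N, §8.1], since the two agree on the generators $\exp(\lambda e_i)$.

### 2.4. The graded dual

Let $D=\bigoplus_\gamma U_\gamma^*$, with product $(ab)(h)=(a\otimes b)(\Delta h)$. Its degree-zero part is $\mathbb C[\Lambda]$. Let $D^+$ be the subalgebra of functionals satisfying $a(hg)=a(h)$ for all $g\in G$. It is the graded dual of $U^+$.

By (1), multiplication $D^+\otimes\mathbb C[\Lambda]\to D$ is bijective, and
$$\omega a=\omega(K_\gamma)\,a\omega\qquad(\omega\in\Lambda,\ a\in D^+_\gamma).\tag{4}$$
Define $x_i\in D^+_{\alpha_i}$ by $x_i(E_i)=1$.

**Fact 3** (duality of the Lusztig and De Concini–Kac forms). *The algebra $D^+$ is presented by the generators $x_i$ and the quantum Serre relations. These have degrees $\gamma_{ij}=(1-a_{ij})\alpha_i+\alpha_j$, for $i\ne j$.*

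Here is the derivation from the PBW theorems. Replace $q$ by an indeterminate $\xi$, and let $R$ be the local ring of $\mathbb C[\xi]$ at $q$. Lusztig's form [L2, 1.2.3] gives an algebra map $y\mapsto(-,y)$ from the generic $U^+$ to the generic $D^+$. It sends $E_i$ to $(1-\xi^{-2d_i})^{-1}x_i$.

The divided PBW monomials $E^{(c)}$ are an $R$-basis of Lusztig's integral form [L1, Thm. 6.7]. By [L2, 38.2.3 and 1.4.4], they pair with the undivided monomials $E^{c'}$ by
$$(E^{(c)},E^{c'})=\delta_{c,c'}\prod_{\beta>0}\prod_{s=1}^{c_\beta}\frac{\xi_\beta^{\,s}}{\xi_\beta-\xi_\beta^{-1}},\qquad\xi_\beta=\xi^{(\beta,\beta)/2}.$$
The product is a unit of $R$. The $E^{c}$ are $R$-polynomials in the $E_i$, and at $\xi=q$ they form a basis of the algebra defined by the Serre relations ([DK, §1.7]; see also [AS, Thm. 2.6(1)] and [LTV, §2.3]). So at $\xi=q$ we get a homomorphism from that algebra to $D^+$ which takes a basis to a basis.

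We will use only the degrees of the relations, through the inequalities
$$q^{(\alpha_i,\alpha_i)}\neq1,\qquad q^{(\gamma_{ij},\gamma_{ij})}\neq1.\tag{5}$$
The first is clear. For the second, $\tfrac12(\gamma_{ij},\gamma_{ij})=d_i+d_j-(\alpha_i,\alpha_j)$. This equals $5$ for a double bond and $7$ for a triple bond, and otherwise lies in $\{2,3,4,6\}$. So (5) follows from the assumptions on $l$.

## 3. The canonical gauge transformation

**Proposition.** *Let $J$ be a twist of $u$ with $J_0=B\in\mathrm{Alt}(\Lambda)$. There is a unique $v\in\hat U$ with $v_0=1$ and $J=v\cdot B$.*

*Proof.* Let $A$ be the vector space $D$ with the product
$$(a*b)(h)=(a\otimes b)\big(J^{-1}\Delta(h)B\big).$$
The twist equations for $J$ and $B$ make $A$ an associative algebra with unit $\varepsilon$.

Regard $v\in\hat U=D^*$ as a linear functional on $A$. The equation $J=v\cdot B$ reads $J^{-1}\Delta(v)B=v\otimes v$, which says that $v$ is multiplicative. The condition $v_0=1$ says that $v$ equals $1$ on $\Lambda$. So we must prove:

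> *The algebra $A$ has exactly one character that equals $1$ on $\Lambda$.*

**(a) The associated graded algebra.** Let $A_n$ be the sum of the $D_\gamma$ with $\gamma$ of height at most $n$. Since $J^{-1}-B^{-1}$ has only terms of positive degree, this is an algebra filtration. Moreover $\operatorname{gr}A$ is $D$ with the product
$$(a\circ b)(h)=(a\otimes b)\big(B^{-1}\Delta(h)B\big).$$

For $g,g'\in G$, $a\in D^+_\gamma$ and $\omega\in\Lambda$, we have $a(ghg')=\chi_\gamma(g)a(h)$ and $\omega(ghg')=\omega(gg')\omega(h)$. Hence, for $b\in D^+_\beta$ and $\omega'\in\Lambda$,
$$a\circ b=\frac{ab}{B(\chi_\gamma,\chi_\beta)},\qquad a\circ\omega=\frac{a\omega}{B(\chi_\gamma,\omega)},\qquad\omega\circ a=\frac{\omega a}{B(\omega,\chi_\gamma)},\qquad\omega\circ\omega'=\omega\omega'.$$
Together with (4), this gives
$$\omega\circ a\circ\omega^{-1}=\theta_\gamma(\omega)\,a,\qquad\text{where}\quad\theta_\gamma(\omega)=\omega(K_\gamma)B(\chi_\gamma,\omega)^2.\tag{6}$$
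Each $\theta_\gamma$ is a character of $\Lambda$, and $\theta_{\beta+\gamma}=\theta_\beta\theta_\gamma$. Since $B$ is alternating, $\theta_\gamma(\chi_\gamma)=q^{(\gamma,\gamma)}$. So by (5),
$$\theta_{\alpha_i}\ne1,\qquad\theta_{\gamma_{ij}}\neq1.\tag{7}$$

Twisting a free algebra by a bicharacter of its grading only rescales products of homogeneous elements by nonzero scalars. It therefore remains free on the same generators, and any set of homogeneous elements generates the same ideal as before. By Fact 3, $(D^+,\circ)$ is thus presented by the $x_i$ and relations $s_{ij}$ of degrees $\gamma_{ij}$.

Put
$$T=\mathbb C\langle t_i\rangle\rtimes\Lambda,\qquad\omega t_i\omega^{-1}=\theta_{\alpha_i}(\omega)t_i,\qquad\deg t_i=\alpha_i.$$
We have shown that the homomorphism $\varphi_0:T\to\operatorname{gr}A$ given by $t_i\mapsto x_i$, $\omega\mapsto\omega$ is surjective, with kernel generated by elements $s_{ij}\in T_{\gamma_{ij}}$.

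**(b) Lifting the generators.** Since $A_0=\mathbb C[\Lambda]$ as an algebra, the finite abelian group $\Lambda$ acts on $A$ by conjugation and preserves the filtration. By *weight* we mean the eigencharacter for conjugation by $\Lambda$, in $A$ or in $T$.

Let $y_i$ be the component of $x_i\in A$ of weight $\theta_{\alpha_i}$. By (6), $y_i\equiv x_i$ modulo $A_0$. So $t_i\mapsto y_i$, $\omega\mapsto\omega$ defines a filtered homomorphism $\varphi:T\to A$ with $\operatorname{gr}\varphi=\varphi_0$. By induction on $n$, we have $\varphi(T_{\le n})=A_n$, where $T_{\le n}$ is the part of height at most $n$.

**(c) Lifting the relations.** Let $n$ be the height of $s_{ij}$. Then $\varphi(s_{ij})\in A_{n-1}$, so $\varphi(s_{ij})=\varphi(s'_{ij})$ for some $s'_{ij}\in T_{\le n-1}$. Since $\varphi$ preserves weights, we may replace $s'_{ij}$ by its component of weight $\theta_{\gamma_{ij}}$. Then $r_{ij}=s_{ij}-s'_{ij}$ lies in $\ker\varphi$ and has weight $\theta_{\gamma_{ij}}$.

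The $r_{ij}$ generate $\ker\varphi$. Indeed, if $f\in\ker\varphi$, its part of top height lies in $\ker\varphi_0$. That part is therefore a sum of homogeneous terms $p\,s_{ij}\,p'$ of the same height. Subtracting the corresponding terms $p\,r_{ij}\,p'$ from $f$ lowers its height, and we conclude by induction.

**(d) The character.** A character of $T$ or of $A$ is invariant under conjugation, so it kills every element of nontrivial weight. By (7), the character $t_i\mapsto0$, $\omega\mapsto1$ of $T$ kills every $r_{ij}$. It therefore descends to $A$, which proves existence.

Again by (7), every character of $A$ kills the $y_i$. As $A$ is generated by $\Lambda$ and the $y_i$, this proves uniqueness. ∎

## 4. Proof of the Theorem

**Surjectivity.** Let $J$ be a twist of $u$. Its degree-zero part is a twist of $\mathbb C[G]$. By Fact 1, after a gauge transformation we may assume $J_0=B\in\mathrm{Alt}(\Lambda)$. The Proposition gives $v\in\hat U$ with $v_0=1$ and
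$$\Delta(v)\,B=J\,(v\otimes v).$$

Apply $\mathrm{id}\otimes\pi$ to this equation. Since $\pi|_u=\varepsilon$, both $B$ and $J$ are sent to $1$. Therefore
$$\delta(v)=v\otimes\pi(v).\tag{8}$$
Applying $\pi\otimes\mathrm{id}$ to (8) shows that $\pi(v)$ is grouplike, so $\pi(v)\in N$.

Choose $w\in W$ with $\pi(w)=\pi(v)$, and put $z=vw^{-1}$. By (3) and (8), $\delta(z^{\pm1})=z^{\pm1}\otimes1$. So $z\in u^\times$ by Fact 2. Thus $J=z\cdot(w\cdot B)$, that is,
$$[J]=\pi(v)\cdot[B].$$

**Injectivity.** Suppose that $w\cdot B=z\cdot(w'\cdot B')$, with $w,w'\in W$, $z\in u^\times$ and $B,B'\in\mathrm{Alt}(\Lambda)$. In degree zero this reads $B=z_0\cdot B'$. So $B=B'$ by Fact 1, and $z_0$ fixes $B$.

Now $w$ and $zw'z_0^{-1}$ both have degree-zero part $1$, and they carry $B$ to the same twist. By the Proposition they are equal. Since $\pi(z)$ and $\pi(z_0)$ are the same scalar, $\pi(w)=\pi(w')$. ∎

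## 5. Complement: tensor equivalent Hopf algebras

This section is not needed for the Theorem. It recovers Theorem B of [N], credited there also to Andruskiewitsch, Angiono, García Iglesias and Schneider, with a correction to its uniqueness clause.

Write $u^J$ for $u$ with coproduct $J^{-1}\Delta(\cdot)J$, and put $\chi_i=\chi_{\alpha_i}$.

**Corollary.** *Let $H$ be a finite-dimensional Hopf algebra with $\mathrm{rep}(H)$ tensor equivalent to $\mathrm{rep}(u)$. Then $H\cong u^B$ for some $B\in\mathrm{Alt}(\Lambda)$. If $l$ is coprime to $\det(a_{ij})$, then $B$ is unique up to automorphisms of the Dynkin diagram.*

*Proof.* Finite-dimensional Hopf algebras with tensor equivalent representation categories are twists of each other [NS, Thm. 2.2]. So $H\cong u^J$ for some $J$. By the Theorem, $J=(zw)\cdot B$ with $z\in u^\times$ and $w\in W$. Conjugation by $zw$ preserves $u$, and is a Hopf isomorphism $u^B\to u^J$.

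Now let $\psi:u^B\to u^{B'}$ be a Hopf isomorphism. The $n$th power of the Jacobson radical of $u$ is the part of height at least $n$. Replacing $\psi$ by its associated graded map, we may therefore assume that it preserves height.

The transpose of $\psi$ then preserves $\Lambda$ and $\bigoplus_i\mathbb Cx_i$. The vector $x_i$ has eigencharacter $\chi_i$ for left translation by $G$, and $\theta_{\alpha_i}$ for conjugation by $\Lambda$, by (6). The transpose matches these pairs of eigencharacters for $B'$ with those for $B$, up to a permutation $\sigma$ of the indices. Comparing the numbers $\theta_{\alpha_i}(\chi_j)$ gives
$$q^{(\alpha_i,\alpha_j)}B(\chi_i,\chi_j)^2=q^{(\alpha_{\sigma i},\alpha_{\sigma j})}B'(\chi_{\sigma i},\chi_{\sigma j})^2 .$$

Multiplying this by the equation for $(j,i)$ gives $(\alpha_i,\alpha_j)\equiv(\alpha_{\sigma i},\alpha_{\sigma j})\pmod l$. These integers differ by at most $4$, so they are equal. Thus $\sigma$ is a diagram automorphism, and $B(\chi_i,\chi_j)=B'(\chi_{\sigma i},\chi_{\sigma j})$. Under the coprimality assumption the $\chi_i$ generate $\Lambda$, so $B'=\sigma(B)$. ∎

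The arXiv version of [N] asserts uniqueness without the diagram automorphisms, but they cannot be omitted. For $\mathfrak{sl}_3$ and $l=5$, exchanging the two simple roots gives $u^B\cong u^{B^{-1}}$ for every $B$.
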